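\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bas}{\mathrm{bas}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Cohomology of Contact Vector Fields]
{Gelfand--Fuks Cohomology of Lie Algebras of Contact Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

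\begin{abstract}
The theorem of Haefliger, Bott and Segal describes the continuous cohomology of the Lie algebra of all vector fields on a closed manifold by means of a space of sections. For the Lie algebra of contact vector fields, the vanishing of the first two cohomology groups was known, and a description of the whole ring was missing. We give one for every closed contact manifold: the algebra of cochains is quasi-isomorphic to the real Sullivan--Haefliger model of a space of sections. It follows that the cohomology is finite dimensional in each degree, vanishes in degrees $1$, $2$ and $3$, and does not depend on the contact structure. For a contact $3$-manifold $M$ it is the cohomology of the space of maps from $M$ to a wedge of three $7$-spheres and two $10$-spheres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gelfand and Fuks proved that the Lie algebra of vector fields on a closed manifold has finite-dimensional continuous cohomology in each degree (see \cite{Fu}). Bott and Fuks conjectured that this cohomology is that of the space of sections of a certain bundle, whose fiber has the cohomology of the Lie algebra of formal vector fields. The conjecture was proved by Haefliger \cite{H1} and by Bott and Segal \cite{BS}.

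Recall that a \emph{contact structure} on a manifold $M$ of dimension $m=2n+1$ is a maximally nonintegrable field of hyperplanes $\xi$. The vector fields preserving $\xi$ form a Lie algebra $\X(M)$, which belongs to one of the four classical series of Cartan. Omori \cite{Om} showed that $\X(M)$ is perfect. Fotiadis, Haller, Janssens and Vizman \cite{FHJV} recently showed that $H^2(\X(M))=0$. They point out that no description of the full cohomology ring, analogous to that of \cite{H1,BS}, is available.

Here we give such a description. From the Lie algebra $K$ of formal contact vector fields we construct a fibration of rational spaces
\begin{equation}\label{fib}
X_n\longrightarrow Y_n\longrightarrow K(\QQ,2)\times\prod_{i=1}^n K(\QQ,4i),
\end{equation}
where $X_n$ has the cohomology of $K$. The Pontryagin classes of $M$ determine a pullback of \eqref{fib} to $M$. We prove that the algebra of continuous cochains of $\X(M)$ is quasi-isomorphic to the Sullivan--Haefliger model, over $\RR$, of its space of sections (Theorem~\ref{tmain}).

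As a consequence, every $H^q(\X(M))$ is finite dimensional, and
\[
H^1(\X(M))=H^2(\X(M))=H^3(\X(M))=0 .
\]
Moreover, the ring $H(\X(M))$ depends only on the homotopy type of $M$ and its real Pontryagin classes. In particular, it is the same for all contact structures on $M$. In dimension three we obtain
\[
H(\X(M))\simeq H\bigl(\Map(M,\;S^7\vee S^7\vee S^7\vee S^{10}\vee S^{10});\RR\bigr),
\]
so that $H^4(\X(M))$ is $3$-dimensional and the above vanishing range is sharp.

The model involves the real classes $(2\pi)^{2i}p_i(M)$. If $M$ is formal, or if these classes vanish, the factors $2\pi$ can be removed, and we get a ring isomorphism with the cohomology of an ordinary section space. For other $M$ we do not know whether they can be removed. In that case the ring is given by the real model, and its Betti numbers in any finite range are those of an ordinary section space (Theorem~\ref{tspace}).

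Two difficulties have to be dealt with. First, the fiber $X_n$ must be more highly connected than the dimension of $M$. We derive this from the Lie pseudoalgebra structure on $K$ studied by Bakalov, D'Andrea and Kac \cite{BDK,BDK2}: the cochains of $K$ of positive degree form projective modules over the enveloping algebra of the Heisenberg algebra. Passing to coinvariants is the reduction used for conformal algebras in \cite{BKV} and for pseudoalgebras in \cite{BDK}. Second, an intersection of Darboux balls need not be a Darboux ball, so the good covers of \cite{BS} are not at hand. We use instead sheaves on the space of subsets of $M$ with at most $k$ points. This combines the diagonal filtration of Gelfand and Fuks with the factorization methods of Hennion and Kapranov \cite{HK} and Miaskiwskyi \cite{Mi}.

The cohomology of $K$ itself was studied by Guillemin and Shnider, Feigin, and Takamura; see the introduction of \cite{FHJV}. We do not use their results, and we prove what we need about $K$ in Sections~\ref{sformal} and~\ref{sthree}. The new assertions are the global ones.

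Throughout the paper, $M$ is a closed connected contact manifold of dimension $m=2n+1\ge3$, not necessarily coorientable. Cohomology of Lie algebras is continuous and has trivial real coefficients. A \emph{cdga} is a commutative differential graded algebra in nonnegative degrees.

\section{Preliminaries}

This section fixes the notation and records a lemma on sheaves.

\subsection{Contact vector fields}
Let $\ell=TM/\xi$. For an open set $U\subset M$, projection to $\ell$ identifies $\X(U)$ with the space of smooth sections of $\ell$ over $U$. By the kernel theorem, the space $C^q(\X(U))$ of continuous cochains consists of the skew-symmetric compactly supported distributions on $U^q$, acting on sections of $\ell^{\boxtimes q}$.

In Darboux coordinates $t,x_1,\dots,x_n,y_1,\dots,y_n$, sections of $\ell$ become functions, with the bracket
\begin{equation}\label{br}
[f,g]=\sum_{i=1}^n(f_{x_i}g_{y_i}-f_{y_i}g_{x_i})+(2f-Ef)\,g_t-f_t\,(2g-Eg),
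\end{equation}
where $E=\sum_i(x_i\partial_{x_i}+y_i\partial_{y_i})$. The monomial $t^ax^\alpha y^\beta$ is an eigenvector of $\ad t$ with eigenvalue $2a+|\alpha|+|\beta|-2$, called its \emph{weight}. A \emph{Darboux ball} is a coordinate ball centered at the origin of such a chart.

\subsection{Formal contact vector fields}
Let $K=\prod_{j\ge-2}K_j$ be the algebra of formal power series with the bracket \eqref{br}, graded by weight. It is defined over $\QQ$. The subalgebra $\dd=K_{-2}\oplus K_{-1}$ is the Heisenberg algebra of dimension $m$. The subalgebra $\g=K_0=\RR t\oplus\mathfrak{sp}_{2n}$ is the Lie algebra of the conformal symplectic group $G$, which acts linearly on the coordinates.

Let $N=C(K)=\bigwedge K^*$, where $K^*$ is the continuous dual, and let $\bar N$ be its part of positive degree. The algebra $\g$ acts semisimply on $N$ and trivially on $H(K)$. Since the part of $N$ of weight zero is finite dimensional, so is $H(K)$. The group $G$ is Zariski connected, so $G$ and $\g$ have the same invariants in all algebraic representations.

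\subsection{A lemma on soft sheaves}

\begin{lemma}\label{lsheaf}
Let $R$ be a compact metric space on which sheaf cohomology vanishes above a fixed degree. Let $\mathcal K$ be a complex of soft sheaves of real vector spaces on $R$. If $\Gamma_c(W,\mathcal K)$ is acyclic for all $W$ in a basis of the topology, then $\Gamma(R,\mathcal K)$ is acyclic.
\end{lemma}
\begin{proof}
The algebraic duals $W\mapsto\Gamma_c(W,\mathcal K^{-i})^*$ are flabby sheaves $\mathcal G^i$ (see \cite[Chapter~V]{Br}). The complex $\mathcal G$ has acyclic sections over a basis, so it is exact. Its sheaves of cocycles satisfy $H^1(R,\mathcal Z^i)\simeq H^{1+s}(R,\mathcal Z^{i-s})$ for all $s\geq 0$, and this is zero for large $s$. Hence $\Gamma(R,\mathcal G)=\Gamma(R,\mathcal K)^*$ is acyclic.
\end{proof}

\section{Formal Contact Vector Fields in Low Degrees}\label{sformal}

The goal of this section is to prove that $H^j(K)=0$ for $0<j\le m+3$.

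\subsection{The reduced complex}
By \eqref{br}, the elements $1,x_i,y_i$ of $\dd$ act on $K$ as the vector fields $2\partial_t$, $x_i\partial_t+\partial_{y_i}$, $y_i\partial_t-\partial_{x_i}$, which form a frame. Hence $K^*$ is a free module over $\mathcal U=U(\dd)$, generated by the functional $\delta(f)=f(0)$. The tensor powers of $K^*$ are also free for the diagonal action (cf.\ \cite[Section~3.1]{BDK2}). Therefore $\bigwedge^qK^*$ is projective for every $q\ge1$. Put
\[
T=\Bigl(\textstyle\bigwedge^m\dd^*\otimes\bar N/\dd\bar N\Bigr)^{\g},
\]
with the grading and differential induced from $\bar N$.

\begin{lemma}\label{lred}
We have $H^j(K)=0$ for $0<j\le m$, and $H^{m+q}(K)\simeq H^q(T)$ for $q\ge1$.
\end{lemma}
\begin{proof}
Consider the double complex $C(\dd;\bar N)$. For a projective $\mathcal U$-module $Q$, the groups $H^j(\dd;Q)$ vanish for $j\ne m$, and $H^m(\dd;Q)=\bigwedge^m\dd^*\otimes Q/\dd Q$. So the $\g$-invariant part of the total complex is quasi-isomorphic to $T$ shifted up by $m$.

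On the other hand, $C(\dd;\bar N)=C(\dd\ltimes K)/C(\dd)$. The map $(a,f)\mapsto(a,a+f)$ is a $\g$-equivariant isomorphism $\dd\ltimes K\to\dd\oplus K$ over $\dd$ (cf.\ \cite[Section~4.4]{BDK2}). Hence the total cohomology is $H(\dd)\otimes H(\bar N)$. Now $\g$ acts trivially on $H(\bar N)$, and $H(\dd)^\g=\RR$ because all weights of $\dd$ are negative. Thus the invariant part is $H(\bar N)$.
\end{proof}

\subsection{Symbols}
Filter $\mathcal U$ by the number of factors from $K_{-1}$. Then $\gr\mathcal U$ is the algebra of polynomials in $z=(\zeta,\tau)\in\RR^{2n}\times\RR$. The algebra $\gr\mathcal U^{\otimes q}$ is free over the diagonal copy of $\gr\mathcal U$. So passing to $\dd$-coinvariants amounts to imposing the relation $z_1+\dots+z_q=0$.

Let $\omega_{ij}=\omega(\zeta_i,\zeta_j)$, where $\omega$ is the symplectic form. The $\mathfrak{sp}_{2n}$-invariants are polynomials in the $\omega_{ij}$ and $\tau_i$, and we give each of these variables degree one. A polynomial of degree $e$ in $q$ arguments pairs with chains of weight $2e-2q$, while $\bigwedge^m\dd$ has weight $-2n-2$. Consequently, $\gr T^q$ is the space of skew-symmetric functions on $z_1+\dots+z_q=0$ that are homogeneous polynomials of degree $q+n+1$ in the $\omega_{ij}$ and $\tau_i$.

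The transpose $K^*\to K^*\otimes K^*$ of the bracket is $\mathcal U$-linear. By \eqref{br}, it sends $\delta$ to an element with leading symbol $\pm\omega_{12}$; this element is the pseudobracket of \cite[Section~4.1]{BDK2}. Hence the leading part of the differential of $T$ is, up to a sign,
\begin{equation}\label{dsym}
(dF)(z_1,\dots,z_{q+1})=\sum_{i<j}(-1)^{i+j}\,\omega_{ij}\,
F(z_i+z_j,z_1,\dots,\widehat z_i,\dots,\widehat z_j,\dots,z_{q+1}).
\end{equation}

\begin{proposition}\label{pvan}
We have $H^j(K)=0$ for $0<j\le m+3$.
\end{proposition}
\begin{proof}
Each $T^q$ is finite dimensional. By Lemma~\ref{lred}, it is enough to show that \eqref{dsym} has no cohomology in degrees $q=1,2,3$. Put $e=n+3\ge4$.

For $q=1$ the space is zero. For $q=2$ it is zero if $e$ is even, and it is spanned by $\tau_1^e$ if $e$ is odd. When $z_1+z_2+z_3=0$, we have $\omega_{12}=\omega_{23}=\omega_{31}$, and
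\begin{equation}\label{cob}
d(\tau_1^e)=\pm\,\omega_{12}\,(\tau_1^e+\tau_2^e+\tau_3^e)\ne0 .
\end{equation}

Let $q=3$. The differential is homogeneous in the $\omega_{ij}$, so we may take a cocycle of the form $\omega_{12}^a\,\gamma(\tau_1,\tau_2,\tau_3)$. Here $\gamma$ has degree $n+4-a$, and it is symmetric for odd $a$ and skew-symmetric for even $a$. Write $g(r,s)=\gamma(-r-s,r,s)$ and $g_{kl}=g(\tau_k,\tau_l)$.

When $z_1+\dots+z_4=0$, the functions $u=\omega_{23}$, $v=\omega_{31}$, $w=\omega_{12}$, $\tau_1$, $\tau_2$, $\tau_3$ are algebraically independent, and
\[
\omega_{34}=u-v,\qquad\omega_{14}=v-w,\qquad\omega_{24}=w-u .
\]
The cocycle condition becomes
\begin{equation}\label{coc}
\begin{split}
&w(u-v)^ag_{34}+u(v-w)^ag_{14}+v(w-u)^ag_{24}\\
&\qquad+(u-v)w^ag_{12}+(v-w)u^ag_{23}+(w-u)v^ag_{31}=0 .
\end{split}
\end{equation}

If $a=0$, the coefficient of $w$ gives $g_{34}=g_{23}-g_{31}$. Applying $\partial_{\tau_1}\partial_{\tau_2}$, we see that $g$ has degree at most one in its second argument. By skew-symmetry its total degree is at most two, so $g=0$.

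If $a\ge2$, put $v=u$ in \eqref{coc}, divide by $u-w$, and put $w=u$. We get $g(\tau_2,\tau_3)=g(\tau_3,\tau_1)$, so $g$ is constant. If it is nonzero, then $a=n+4\ge5$. But then the coefficient of $u^{a-2}v^2w$ in \eqref{coc} is $\binom a2g\neq0$, a contradiction.

Finally, let $a=1$. The only linear relation among $w(u-v)$, $u(v-w)$, $v(w-u)$ is that their sum is zero. Hence $g_{12}+g_{34}=g_{23}+g_{14}$. Since $\gamma$ is symmetric, this reads
\[
g(\tau_1,\tau_2)+g(\tau_1+\tau_2,\tau_3)=g(\tau_2,\tau_3)+g(\tau_1,\tau_2+\tau_3).
\]
Differentiate in $\tau_3$ at $\tau_3=0$, integrate in $\tau_2$, and use the symmetry of $g$. This gives $g(r,s)=\kappa\bigl((r+s)^e-r^e-s^e\bigr)$ for a constant $\kappa$. If $e$ is odd, the cocycle is a multiple of \eqref{cob}. If $e$ is even, then $-2\kappa=\gamma(0,1,-1)=\gamma(1,0,-1)=0$.
\end{proof}

\section{The Model and the Comparison Map}

In this section we construct the fibration \eqref{fib}, the model of its spaces of sections, and a map from this model to the cochains of $\X(M)$. For Sullivan algebras we refer to \cite{FHT}, and for Weil algebras to \cite{GS}.

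\subsection{The universal fibration}
Let $W$ be the Weil algebra of $\g$. Its basic subalgebra is
\[
I=\QQ[c,p_1,\dots,p_n],\qquad\deg c=2,\quad\deg p_i=4i .
\]
Here $c$ is a rational character of $\g$, and $p_i$ is the coefficient of $s^{2i}$ in $\det(1+sa)$ for $a\in\mathfrak{sp}_{2n}$. Put $B=(W\otimes N)_{\bas}$. This is an $I$-algebra, and the augmentation of $W$ gives a map $B\to N$. All these objects are defined over $\QQ$, and we extend scalars to $\RR$ without changing the notation.

Filter the Cartan model $B\simeq(S\g^*\otimes N)^\g$ by the polynomial degree. Since $\g$ acts semisimply on $N$ and trivially on $H(K)$, we obtain a spectral sequence
\begin{equation}\label{ss}
I\otimes H(K)\Longrightarrow H(B).
\end{equation}
Fix over $\QQ$ a minimal relative Sullivan model
\begin{equation}\label{model}
(I\otimes\Lambda V,D)\xrightarrow{\ \sim\ }B .
\end{equation}
We define \eqref{fib} to be the spatial realization of $I\to I\otimes\Lambda V\to\Lambda V$.

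\begin{lemma}\label{lV}
The induced map $\phi\colon\Lambda V\to N$ is a quasi-isomorphism. The space $V$ is finite dimensional in each degree, and $V^j=0$ for $j\le m+3$.
\end{lemma}
\begin{proof}
Filter $I\otimes\Lambda V$ by the degree in $I$. As in \eqref{ss}, the cone of \eqref{model} has a spectral sequence starting from $I\otimes H(\operatorname{cone}\phi)$. A nonzero class of the lowest degree in $H(\operatorname{cone}\phi)$ would survive, whereas the cone of \eqref{model} is acyclic. Thus $\Lambda V$ is a minimal model of $N$. The remaining claims follow from Proposition~\ref{pvan} and $\dim H(K)<\infty$.
\end{proof}

\subsection{The Sullivan--Haefliger model}
Let $A$ be a cdga over $I$ with $A^j=0$ for $j>m+1$, with $H^0(A)$ equal to the ground field, and with finite-dimensional cohomology. In
\[
A\otimes_I(I\otimes\Lambda V)=A\otimes\Lambda V
\]
we have $DV\subset A\otimes\Lambda^{\ge1}V$ for degree reasons. Such a differential is the same as an $L_\infty$-structure on
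\[
\LL(A)=A\otimes V^*[-1]
\]
whose brackets are $A$-multilinear, except that the first bracket also contains $d_A$. Here $V^*$ is the graded dual. The Chevalley--Eilenberg algebra $S(A)$, that is, the graded dual of $\Sym(A\otimes V^*)$, is the \emph{Sullivan--Haefliger model} attached to $A$.

Filter $S(A)$ by the word length, and filter each quotient by the total degree in $V$. Both filtrations are finite in each degree. By minimality, the differential that remains is the one induced by $d_A$. We call this pair the \emph{standard filtrations}. The cohomology of the associated graded algebra is
\begin{equation}\label{E1}
\Lambda\bigl(H(A)^*\otimes V\bigr),
\end{equation}
where $H^i(A)^*\otimes V^j$ has degree $j-i$.

\begin{lemma}\label{linv}
Suppose that $A$ vanishes above degree $m$. Up to quasi-isomorphism, $S(A)$ depends only on the homotopy type of the cdga $A$ together with the classes of $c,p_1,\dots,p_n$ in $H(A)$.
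\end{lemma}
\begin{proof}
By \eqref{E1}, the functor $S$ preserves quasi-isomorphisms. Since $I$ is free, two maps $I\to A$ that agree in cohomology are connected by a map $I\to A\otimes\Lambda(s,ds)$, and this algebra vanishes above degree $m+1$.

Two weakly equivalent $I$-algebras $A,A'$ receive quasi-isomorphisms from a connected relative Sullivan algebra. Divide it by the acyclic ideal formed by all elements of degree greater than $m+1$ and a complement to the cocycles in degree $m+1$. If $A$ and $A'$ vanish above degree $m$, both maps factor through the quotient, to which $S$ applies.
\end{proof}

We will use the following form of Haefliger's theorem on section spaces \cite{H2}; see \cite{BSz,Be} for arbitrary finite complexes as sources. Let $A$ be the rational polynomial de Rham algebra of a triangulation of $M$, and let $E\to M$ be the pullback of \eqref{fib} defined by a map $I\to A$. Then $S(A)$ is a rational model of the space of sections $\Gamma(E)$. Indeed, $\Gamma(E)$ is the fiber of the map induced by \eqref{fib} on spaces of maps from $M$. This fiber is equivalent to the simplicial set of Maurer--Cartan elements of $\LL(A)$, and $\LL(A)$ has homology of finite type in positive homological degrees.

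\subsection{The comparison map}
A \emph{formal Darboux chart} is the infinite jet at the origin of a contact embedding of a standard ball into $M$. These charts form a principal bundle over $M$. Its group is the semidirect product of $G$ and a pro-unipotent group, so we can choose a reduction $P\to M$ to $G$.

The standard representation of $G$ and its similitude character give the bundles $\xi$ and $\ell$. Choose a connection on $P$ that preserves a metric on $\ell$. It gives a map $W\to\Omega(P)$, and hence a map $I\to\Omega=\Omega(M)$. Since $\ell$ is flat, the induced map in cohomology is
\begin{equation}\label{cw}
c\mapsto0,\qquad p_i\mapsto(2\pi)^{2i}p_i(M).
\end{equation}
From now on $\Omega$ is an $I$-algebra in this way.

Let $\vartheta\in\Omega^1(P;K)$ be the canonical form of formal geometry, which expresses an infinitesimal variation of a chart as a formal vector field in that chart. For $f\in\X(M)$, let $\hat f\colon P\to K$ be its Taylor expansion. With the sign of the bracket of vector fields chosen as for the Lie algebra of a diffeomorphism group, we have the usual identities
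\begin{equation}\label{mc}
d\vartheta+\tfrac12[\vartheta,\vartheta]=0,\qquad
d\hat f+[\vartheta,\hat f]=0,\qquad
\widehat{[f,g]}=[\hat f,\hat g].
\end{equation}
Both $\vartheta$ and $\hat f$ are $G$-equivariant, and $\vartheta$ reproduces the generators of the $\g$-action.

Let $\DD(P)$ be the cdga of skew-symmetric multilinear maps from $\X(M)$ to $\Omega(P)$ that depend pointwise on finite jets. Its differential is the sum of the de Rham differential and the Chevalley--Eilenberg differential for trivial coefficients. Define $\DD(M)$ in the same way, so that $\DD(M)=\DD(P)_\bas$.

The identities \eqref{mc} say that $\vartheta+(f\mapsto\hat f)$ is a Maurer--Cartan element with values in $K$. It therefore defines a $G$-equivariant map of cdgas $N\to\DD(P)$, which commutes with the contractions by $\g$. Together with the connection, it gives a map of $I$-algebras $B\to\DD(M)$. Composing with \eqref{model}, we obtain a map of $\Omega$-algebras
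\[
\psi\colon\Omega\otimes\Lambda V\to\DD(M).
\]
For degree reasons, $\psi(V)$ has no component in $\Omega\subset\DD(M)$. Thus $\psi$ is an $L_\infty$-morphism $\X(M)\to\LL(\Omega)$ whose components are polydifferential operators.

Let $\HH\subset S(\Omega)$ be the subalgebra of continuous cochains. Its part of word length $q$ consists of the graded symmetric elements of
\[
\{\text{currents on }M^q\}\otimes V^{\otimes q}.
\]
The inclusion $\HH\subset S(\Omega)$ is a quasi-isomorphism, by the standard filtrations and the theorems of de Rham and K\"unneth. Pullback by $\psi$ is a map of cdgas
\[
\Phi\colon\HH\to C(\X(M)).
\]

\begin{remark}\label{rloc}
(i) Each component of $\Phi$, and of the two differentials, is the transpose of a differential operator followed by restriction to a diagonal $M^q\to M^{q'}$ defined by a surjection of index sets. Such a diagonal does not change the set of entries of a tuple. In particular, everything restricts to compactly supported cochains on an open set $U$, and we get $\Phi\colon\HH(U)\to C(\X(U))$.

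(ii) For $x\in M$, the Dirac masses $\delta_x\otimes v$ generate a copy of the cdga $\Lambda V$ in $\HH$. On this copy, $\Phi$ equals $\phi\colon\Lambda V\to N$ followed by the transpose of the Taylor expansion in a chart $p\in P_x$. This is seen by restricting forms on $P$ to the point $p$.
\end{remark}

\section{Passage from Darboux Balls to Closed Manifolds}

We now prove that $\Phi$ is a quasi-isomorphism. For $k\ge1$, let $U^q_k\subset U^q$ be the set of tuples with at most $k$ distinct entries. Denote by $F_kC(\X(U))$ and $F_k\HH(U)$ the spaces of cochains whose component with $q$ arguments is supported in $U^q_k$, for every $q$. By Remark~\ref{rloc}(i), they are subcomplexes, and $\Phi$ maps the second to the first.

\subsection{Unions of Darboux balls}
In this subsection $U$ is a union of disjoint Darboux balls $U_1,\dots,U_j$ with $j\le k$. For $0\le s\le1$, let $\rho_s\colon U\to U$ be given in each ball by $(t,x,y)\mapsto(s^2t,sx,sy)$. The diagonal action of $\rho_s$ preserves $U^q_k$. The first lemma uses the dilation argument of \cite{BS,Mi}.

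\begin{lemma}\label{lloc1}
The subcomplex $N^{\otimes j}$ of cochains supported at the centers of the balls is quasi-isomorphic to $C=F_kC(\X(U))$ by inclusion.
\end{lemma}
\begin{proof}
Let $\epsilon\in\X(U)$ be equal to $t$ in each ball, and let $L$ be the transpose of the action of $\ad\epsilon$ on chains. Contraction with $\epsilon$ preserves both $C$ and $N^{\otimes j}$, since the support of $\iota_\epsilon\varphi$ lies in a projection of the support of $\varphi$. By the Cartan formula, $L$ is null-homotopic on $C/N^{\otimes j}$. It remains to show that $L$ is bijective on this quotient.

Define the weight of a monomial on a component of $U^q$ as the sum of the weights of its $q$ factors. Let $C_+\subset C$ consist of the cochains that annihilate all polynomials of weight at most zero. Then $C$ is the direct sum of $C_+$ and the part of $N^{\otimes j}$ that pairs with such polynomials. Hence
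\[
C/N^{\otimes j}=C_+/(C_+\cap N^{\otimes j}).
\]
On $C_+\cap N^{\otimes j}$ the operator $L$ is diagonalizable with positive eigenvalues. So it suffices to invert $L$ on $C_+$.

For a function $f$ on $U^q$ put $T_sf=s^{-2q}f\circ\rho_s$. Then $s\,\partial_sT_s=T_s\ad\epsilon$. Subtract from $f$ the terms of weight at most zero of its Taylor series, and call the remainder $f_+$. By Taylor's formula, $s^{-1}T_sf_+$ extends smoothly to $s=0$, and it depends continuously on $f$. Therefore, for $\varphi\in C_+$, the integral
\[
(J\varphi)(f)=\int_0^1\varphi(T_sf)\,\frac{ds}s=\int_0^1\varphi(T_sf_+)\,\frac{ds}s
\]
defines a distribution. Its support lies in the compact set $\bigcup_{0\le s\le1}\rho_s(\operatorname{supp}\varphi)\subset U^q_k$. Thus $J\varphi\in C_+$. Since $\varphi(T_sf)\to0$ as $s\to0$, we have $LJ=JL=1$.
\end{proof}

\begin{lemma}\label{lloc2}
The map $\Phi\colon F_k\HH(U)\to F_kC(\X(U))$ is a quasi-isomorphism.
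\end{lemma}
\begin{proof}
The Dirac masses at the centers generate a subcomplex $(\Lambda V)^{\otimes j}$ of $F_k\HH(U)$. We claim that its inclusion is a quasi-isomorphism. By the standard filtrations, it is enough to consider the complex of compactly supported currents on $U^q$ with support in $U^q_k$, under the boundary operator. The homotopy $\rho_s$ preserves $U^q_k$ and commutes with permutations. It retracts this complex onto the Dirac masses at the centers of the components of $U^q$, which proves the claim.

By Remark~\ref{rloc}(ii) and Lemma~\ref{lV}, the map $\Phi$ restricts to a quasi-isomorphism $(\Lambda V)^{\otimes j}\to N^{\otimes j}$. Now apply Lemma~\ref{lloc1}.
\end{proof}

\subsection{Sheaves on the space of finite subsets}

\begin{proposition}\label{pglob}
The map $\Phi\colon\HH\to C(\X(M))$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
In both complexes, a cochain of degree $d$ has at most $d$ arguments. So $F_k$ contains all cochains of degree at most $k$, and it suffices to prove the statement for each $F_k$. We discard the constants in degree zero, which split off on both sides.

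Let $R_k$ be the space of nonempty subsets of $M$ with at most $k$ elements, with the Hausdorff metric. It is compact, and $R_j\setminus R_{j-1}$ is a manifold of dimension $jm$. The exact sequences of cohomology with compact supports show that sheaf cohomology on $R_k$ vanishes above degree $km$.

Taking the set of entries defines continuous maps $\pi\colon M^q_k\to R_k$. Distributions and currents on $M^q$ with support in $M^q_k$ form soft sheaves on $M^q_k$, because they can be multiplied by smooth functions. Their direct images under $\pi$ are soft, and so are the direct summands cut out by the symmetry conditions. By Remark~\ref{rloc}(i), the differentials and $\Phi$ are maps of these sheaves. We obtain a map of complexes of soft sheaves on $R_k$ whose map of global sections is $\Phi\colon F_k\HH\to F_kC(\X(M))$. Let $\mathcal K$ be its cone.

For disjoint Darboux balls $U_1,\dots,U_j$ with $j\le k$ and union $U$, let $W\subset R_k$ consist of the subsets of $U$ that meet every $U_i$. These sets form a basis of the topology of $R_k$. The complexes $F_k\HH(U)$ and $F_kC(\X(U))$ split into direct sums according to the set of indices that occur in a component $U_{i_1}\times\dots\times U_{i_q}$, and $\Phi$ respects the splittings. The sections with compact support in $W$ form the summand in which all indices occur. By Lemma~\ref{lloc2}, $\Gamma_c(W,\mathcal K)$ is acyclic. Lemma~\ref{lsheaf} completes the proof.
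\end{proof}

\section{Cohomology of Contact Vector Fields on Closed Manifolds}

We now combine the previous sections and then work out the case $n=1$.

\subsection{The main theorem}
The quasi-isomorphisms $C(\X(M))\leftarrow\HH\to S(\Omega)$ give the following result.

\begin{theorem}\label{tmain}
Let $M$ be a closed connected contact manifold of dimension $2n+1\ge3$. The cdga of continuous cochains of $\X(M)$ is quasi-isomorphic to the Sullivan--Haefliger model $S(\Omega(M))$ for sections of the fibration \eqref{fib}, pulled back by the classes \eqref{cw}.
\end{theorem}

\begin{corollary}\label{cmain}
{\rm(i)} Each $H^q(\X(M))$ is finite dimensional. Its dimension is at most that of the part of degree $q$ of $\Lambda(H_*(M;\RR)\otimes V)$.

{\rm(ii)} We have $H^q(\X(M))=0$ for $q=1,2,3$. More generally, if $H^j(K)=0$ for $0<j\le m+s$, then $H^q(\X(M))=0$ for $0<q\le s$.

{\rm(iii)} If there is a homotopy equivalence between closed contact manifolds $M$ and $M'$ that preserves the real Pontryagin classes, then the rings $H(\X(M))$ and $H(\X(M'))$ are isomorphic. In particular, $H(\X(M))$ does not depend on the contact structure.
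\end{corollary}
\begin{proof}
Parts (i) and (ii) follow from \eqref{E1} and Lemma~\ref{lV}. Part (iii) follows from Lemma~\ref{linv} and \eqref{cw}.
\end{proof}

For $\lambda\in\QQ$, let $E_\lambda\to M$ be the pullback of \eqref{fib} by the rational classes $c=0$ and $p_i=\lambda^{2i}p_i(M)$.

\begin{theorem}\label{tspace}
{\rm(i)} If the real Pontryagin classes of $M$ vanish, there is a ring isomorphism $H(\X(M))\simeq H(\Map(M,X_n);\RR)$.

{\rm(ii)} If $M$ is formal, there is a ring isomorphism $H(\X(M))\simeq H(\Gamma(E_1);\RR)$.

{\rm(iii)} For any $M$ and $d$, all but finitely many $\lambda\in\QQ$ satisfy
\[
\dim H^q(\X(M))=\dim H^q(\Gamma(E_\lambda);\RR),\qquad q\le d .
\]
\end{theorem}
\begin{proof}
Let $A$ be the rational polynomial de Rham algebra of a triangulation of $M$, and choose in it cocycles $a_i$ representing $p_i(M)$. Let $A_\lambda$ be $A$ with the $I$-algebra structure $c\mapsto0$, $p_i\mapsto\lambda^{2i}a_i$, where we extend scalars if $\lambda$ is real. For rational $\lambda$, the algebra $S(A_\lambda)$ is a model of $\Gamma(E_\lambda)$. By Theorem~\ref{tmain} and Lemma~\ref{linv}, the algebra $S(A_{2\pi})$ is a model of $C(\X(M))$.

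In case (i) we can take $a_i=0$. In case (ii) we can replace $A$ by $H(M)$, by Lemma~\ref{linv}. The automorphism of $H(M;\RR)$ that multiplies degree $j$ by $(2\pi)^{j/2}$ then identifies the structures with $\lambda=1$ and $\lambda=2\pi$.

For (iii), fix a contraction of the complex $A$ onto its cohomology. Homotopy transfer gives an $L_\infty$-structure on $H(M)\otimes V^*[-1]$ that is quasi-isomorphic to $\LL(A_\lambda)$. The transfer formulas are finite in each degree, because the standard filtrations are. So the structure constants lie in $\QQ[\lambda]$, and the cohomology in degrees at most $d$ is computed by finitely many finite matrices over $\QQ[\lambda]$. They have their generic ranks at the transcendental number $2\pi$, and also at all but finitely many rational numbers.
\end{proof}

\subsection{Contact $3$-manifolds}\label{sthree}
The cohomology in the next lemma agrees with the description attributed to Feigin in \cite{FHJV}. We derive it from Proposition~\ref{pvan}.

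\begin{lemma}\label{lX1}
The space $X_1$ has the rational homotopy type of $S^7\vee S^7\vee S^7\vee S^{10}\vee S^{10}$.
\end{lemma}
\begin{proof}
Here $I=\QQ[c,p_1]$. By Proposition~\ref{pvan} and \eqref{ss}, the map $I\to H(B)$ is bijective in degrees at most $6$. We claim that $H^j(B)=0$ for $j\ge7$.

The projection $K\to\g$ is a connection on $N$. So, by Cartan's theorem, $H(B)$ is the cohomology of the relative complex $C(K,\g)$. A chain of weight zero has at most three factors from $\dd$, of total weight at least $-4$, and hence at most four factors of positive weight. Thus the relative complex vanishes above degree $7$, and its chains of degree $7$ are
\[
\textstyle\bigwedge^3\dd\otimes\bigl(\bigwedge^4K_1\bigr)^{\mathfrak{sl}_2}.
\]
It suffices to show that the boundary map $\bigwedge^4K_1\to\bigwedge^2K_1\otimes K_2$ is injective on invariants.

We have $K_1=S_3\oplus tS_1$, where $S_j$ is the space of forms of degree $j$ in $x,y$. The invariants in $\bigwedge^4K_1$ are spanned by
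\[
\alpha=x^3\wedge x^2y\wedge xy^2\wedge y^3,\qquad\beta=\Theta\wedge tx\wedge ty,
\]
where $\Theta$ spans the invariants in $\bigwedge^2S_3$. Since $[tx,ty]=t^2$, the boundary of $\beta$ has a nonzero component in $\bigwedge^2S_3\otimes t^2$, and the boundary of $\alpha$ has none. Since $[x^3,x^2y]=3x^4$, the boundary of $\alpha$ is nonzero. This proves the claim.

Therefore $H(B)=I/(c^4,c^2p_1,p_1^2)$. This module has a minimal resolution with three relations in degree $8$ and two syzygies in degree $12$. So $\Tor^I(H(B),\QQ)$ has dimensions $1,3,2$ in total degrees $0,7,10$. The Eilenberg--Moore spectral sequence, which converges to $H(\Lambda V)$, has no room for differentials. A $6$-connected rational space with no cohomology above degree $10$ is a wedge of rational spheres.
\end{proof}

\begin{theorem}\label{tthree}
For every closed connected contact $3$-manifold $M$, there is a ring isomorphism
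\[
H(\X(M))\simeq H\bigl(\Map(M,\;S^7\vee S^7\vee S^7\vee S^{10}\vee S^{10});\RR\bigr).
\]
In particular, the Betti numbers of $\X(M)$ in degrees $0,\dots,7$ are
\[
1,\quad0,\quad0,\quad0,\quad3,\quad3b_1(M),\quad3b_1(M),\quad5,
\]
and the total cohomology is infinite dimensional.
\end{theorem}
\begin{proof}
The Pontryagin classes vanish for dimension reasons, so the first claim follows from Theorem~\ref{tspace}(i) and Lemma~\ref{lX1}.

The generators of $V$ of degree less than $13$ are three cocycles of degree $7$ and two of degree $10$. Hence, in degrees at most $7$, the cohomology is spanned by $1$ and by $H_*(M;\RR)\otimes(V^7\oplus V^{10})$. A contact $3$-manifold is orientable, so its Betti numbers are $1,b_1,b_1,1$. This gives the list.

Finally, $\Map(M,S^7)$ is a retract of the mapping space. Rationally it is a product of Eilenberg--MacLane spaces, one of which is $K(\QQ,4)$.
\end{proof}

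\begin{thebibliography}{FHJV}

\bibitem[BDK]{BDK}
B.~Bakalov, A.~D'Andrea, and V.~G.~Kac,
\emph{Theory of finite pseudoalgebras},
Adv. Math. \textbf{162} (2001), 1--140.

\bibitem[BDK2]{BDK2}
B.~Bakalov, A.~D'Andrea, and V.~G.~Kac,
\emph{Irreducible modules over finite simple Lie pseudoalgebras II. Primitive pseudoalgebras of type $K$},
arXiv:1003.6055.

\bibitem[BKV]{BKV}
B.~Bakalov, V.~G.~Kac, and A.~A.~Voronov,
\emph{Cohomology of conformal algebras},
Comm. Math. Phys. \textbf{200} (1999), 561--598.

\bibitem[Be]{Be}
A.~Berglund,
\emph{Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras},
Homology Homotopy Appl. \textbf{17} (2015), 343--369.

\bibitem[BS]{BS}
R.~Bott and G.~Segal,
\emph{The cohomology of the vector fields on a manifold},
Topology \textbf{16} (1977), 285--298.

\bibitem[Br]{Br}
G.~E.~Bredon,
\emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem[BSz]{BSz}
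E.~H.~Brown and R.~H.~Szczarba,
\emph{On the rational homotopy type of function spaces},
Trans. Amer. Math. Soc. \textbf{349} (1997), 4931--4951.

\bibitem[FHT]{FHT}
Y.~F\'elix, S.~Halperin, and J.-C.~Thomas,
\emph{Rational Homotopy Theory}, Springer, 2001.

\bibitem[FHJV]{FHJV}
A.~Fotiadis, S.~Haller, B.~Janssens, and C.~Vizman,
\emph{The Lie algebra of contact vector fields is centrally closed},
arXiv:2612.34590.

\bibitem[Fu]{Fu}
D.~B.~Fuks,
\emph{Cohomology of Infinite-Dimensional Lie Algebras},
Consultants Bureau, 1986.

\bibitem[GS]{GS}
V.~Guillemin and S.~Sternberg,
\emph{Supersymmetry and Equivariant de Rham Theory}, Springer, 1999.

\bibitem[H1]{H1}
A.~Haefliger,
\emph{Sur la cohomologie de l'alg\`ebre de Lie des champs de vecteurs},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 503--532.

\bibitem[H2]{H2}
A.~Haefliger,
\emph{Rational homotopy of the space of sections of a nilpotent bundle},
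Trans. Amer. Math. Soc. \textbf{273} (1982), 609--620.

\bibitem[HK]{HK}
B.~Hennion and M.~Kapranov,
\emph{Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras},
arXiv:1811.05032.

\bibitem[Mi]{Mi}
L.~Miaskiwskyi,
\emph{A local-to-global analysis of Gelfand--Fuks cohomology},
arXiv:2202.09666.

\bibitem[Om]{Om}
H.~Omori,
\emph{Infinite Dimensional Lie Transformation Groups},
Lecture Notes in Math. \textbf{427}, Springer, 1974.

\end{thebibliography}

\end{document}
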